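\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[left=2.5cm,right=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\dist}{\mathtt d}
\newcommand{\gk}{\mathtt g_\kappa}
\newcommand{\1}{\mathbf 1}
\newcommand{\cen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\title[A short proof of the CLT for the range]{A short proof of the central limit theorem for the range of random walk indexed by the Kesten tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

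\begin{document}

\begin{abstract}
Explore a simple random walk in $\z^d$ indexed by the geometric Kesten tree in depth-first order, and count the new sites found between times $1$ and $n$. Bai and Hu proved that this number has linear variance for $d>8$ and obeys a conditional central limit theorem (CLT) for $d>16$. We give a short, self-contained proof of both statements, valid for all $d>8$. The limit theorems follow by martingale approximation from one bound on the conditional mean given the past, and this bound uses only first moments of the tree. The limiting variance is shown to be positive by erasing a single leaf.
\end{abstract}
\maketitle

\section{Introduction}

The number of sites visited by a centered random walk with finite variance on $\z^d$ has Gaussian fluctuations when $d\ge3$. This theorem of Jain and Pruitt~\cite{JP} was followed by results for stable walks, due to Le~Gall and Rosen~\cite{LR}, and for the capacity of the range, see Asselah, Schapira and Sousi~\cite{ASS}. For a branching random walk (BRW) indexed by a large critical Galton--Watson tree, the first order of the range was found by Le~Gall and Lin~\cite{LL-low,LL} and Zhu~\cite{Zhu}: it is linear in the size of the tree exactly when $d\ge5$. Fluctuations are harder to reach, since successive portions of the exploration of a BRW are not independent. Bai and Hu~\cite{BH} obtained a CLT in the following stationary model, and our purpose is to simplify its proof.

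The offspring law $\mu$ and the step law $\theta$ are
\begin{equation}\label{eq:assumption}
\mu(k)=2^{-k-1}\quad(k\ge0),\qquad \theta(v)=\frac1{2d}\quad(v\in\z^d,\ |v|=1).
\end{equation}
\begin{enumerate}
\item The spine is a half-line $\varnothing=\varnothing_0,\varnothing_1,\dots$. Each $\varnothing_j$ is the root of two planar Galton--Watson trees with offspring law $\mu$, namely $\T_j^-$ on the left and $\T_j^+$ on the right, and all these trees are independent. Put $\T^\pm:=\bigcup_{j\ge0}\T_j^\pm$. The Kesten tree is $\T^\infty:=\T^-\cup\T^+$, and $\dist$ is its graph distance.
\item Given the tree, the edges carry independent displacements of law $\theta$. The position of a vertex is the sum of the displacements on the path joining $\varnothing$ to it.
\item The depth-first exploration $(u_i)_{i\in\z}$ crosses one edge at each step, with $u_0=\varnothing$. The sequence $(u_i)_{i\ge0}$ goes around $\T_0^+$, moves to $\varnothing_1$, goes around $\T_1^+$, and so on; $(u_{-i})_{i\ge0}$ does the same on the left. The position of $u_i$ is written $V(i)$.
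\end{enumerate}
The quantity under study is
\begin{equation}\label{eq:Y}
Y_n:=\sum_{i=1}^n\xi_i,\qquad \xi_i:=\1_{\{V(i)\ne V(j)\text{ for all }j<i\}}.
\end{equation}
Let $c_d:=\e[\xi_0]$, and let $\F_0:=\sigma(\T^-,(V(j))_{j\le0})$ be the $\sigma$-field of the past.

\begin{theorem}\label{T:main}
Assume \eqref{eq:assumption} and let $d>8$. Then
\begin{equation}\label{eq:variance}
\kappa:=\lim_{n\to\infty}\frac{\Var(Y_n)}n\quad\text{exists, and}\quad 0<\frac{c_d^2}{4d}\le\kappa<\infty.
\end{equation}
Moreover, let $\gk$ have law $\mathcal N(0,\kappa)$. If $\varphi:\R\to\R$ is continuous and $\varphi(x)/(1+x^2)$ is bounded, then
\begin{equation}\label{eq:clt}
\lim_{n\to\infty}\e\left|\e\Big[\varphi\Big(\frac{Y_n-\e[Y_n]}{\sqrt n}\Big)\,\Big|\,\F_0\Big]-\e[\varphi(\gk)]\right|=0.
\end{equation}
Hence the law of $(Y_n-\e[Y_n])/\sqrt n$ tends to $\mathcal N(0,\kappa)$.
\end{theorem}

Theorem~1.1 of \cite{BH} asserts that $\kappa$ exists and is positive for $d>8$, and that \eqref{eq:clt} holds for $d>16$. The proof given there, the only earlier one we know of, first sums the covariances of $(\xi_i)$. It then checks the three conditions of Dedecker and Merlev\`ede~\cite{DM}, by estimating the conditional mean, the conditional variance and the fourth moment of $Y_n$.

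We estimate only the conditional mean. Writing $\cen X:=X-\e[X]$, we show that for $d>8$,
\begin{equation}\label{eq:key}
\big\|\e[\cen{Y_n}\mid\F_0]\big\|_2\lesssim n^\alpha,\qquad \alpha:=\frac{13}{28}<\frac12.
\end{equation}
As Maxwell and Woodroofe~\cite{MW} showed for general stationary sequences, such a bound makes $\cen{Y_n}$ a martingale with stationary increments, up to an error $o(\sqrt n)$ in $L^2$. This yields both the existence of $\kappa$ and \eqref{eq:clt}. We include the short proof of this step, so that the paper rests on textbook results alone, chiefly Birkhoff's ergodic theorem and the martingale CLT.

\begin{remark}
(i) The truncation \eqref{eq:truncation} and its error bound come from \cite{BH}. So does the idea of grouping the vertices near the spine by subtree, to get dependence of finite range. It is used in \cite[Lemma~4.1]{BH}, with one truncation radius, to prove that the conditional mean is $o(\sqrt n)$ in $L^1$ for $d>10$. What we add is to apply it to the difference between two successive dyadic truncations, keeping the small mean of this difference as a factor; see \eqref{eq:main-step}.

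(ii) Martingale approximation goes back to Gordin~\cite{Gordin}. The arguments of Sections~\ref{s:exists} and~\ref{s:clt} are not new: they follow \cite{MW}, with the averaging construction of Wu and Woodroofe~\cite[Theorem~1 and Lemma~5]{WW}.

(iii) Leaves that add nothing to the range are also the source of positivity in \cite[Section~3.2]{BH}, which builds on \cite{ASS}. There, all such leaves are pruned at once and the law of the pruned walk is analysed. We use the standard expansion of a variance into martingale increments, so that only one leaf is erased at a time.

(iv) The assumption $d>8$ serves only to sum the series \eqref{eq:series}. The conjecture of \cite{BH} that the variance is also linear for $d=7,8$ is not addressed here.
\end{remark}

Section~\ref{s:pre} codes the model by independent letters and gives a first moment estimate. We prove \eqref{eq:key} in Section~\ref{s:key}, \eqref{eq:variance} in Section~\ref{s:var} and \eqref{eq:clt} in Section~\ref{s:clt}.

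Throughout, $f\lesssim g$ means that $f\le cg$ with a constant $c$ depending only on $d$.

\section{Preliminaries}\label{s:pre}

\subsection{The contour process and its letters}
The parent of a vertex is its neighbour in the direction of infinity; thus the parent of $\varnothing_j$ is $\varnothing_{j+1}$. The exploration crosses every edge twice, first from parent to child and later from child to parent. Let $C_0:=0$, and let $C_i-C_{i-1}$ be $1$ if $u_i$ is a child of $u_{i-1}$, and $-1$ otherwise.

Under \eqref{eq:assumption}, a given planar tree with $m$ edges has probability $2^{-2m-1}$. Its contour, followed by one more downward step, is therefore a simple random walk stopped on hitting $-1$. By concatenation, $(C_i)_{i\ge0}$ and $(C_{-i})_{i\ge0}$ are independent simple random walks. Define the letters
\[
\omega_i:=\big(V(i)-V(i-1)\big)\,\1_{\{C_i-C_{i-1}=1\}},\qquad i\in\z.
\]
Each edge produces exactly one nonzero letter, and $\theta$ is symmetric. Hence the $\omega_i$ are i.i.d., equal to $0$ with probability $\frac12$ and to each unit vector with probability $\frac1{4d}$.

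The letters determine $C$, hence the tree. They also determine $V$: if $\omega_i=0$, then $V(i)-V(i-1)=-\omega_j$, where $j$ is the largest index less than $i$ with $C_{j-1}=C_i$. In the same way $\F_0=\sigma(\omega_j,\,j\le0)$. We may thus work on the product space of the letters, with the filtration $\F_i:=\sigma(\omega_j,\,j\le i)$ and the shift $(\tau\omega)_i:=\omega_{i+1}$, which is measure preserving and ergodic. Since $\dist(u_j,u_\ell)=C_j+C_\ell-2\min_{[j,\ell]}C$ for $j\le\ell$, we recover the translation invariance of the model (see \cite{LL}) in the form
\begin{equation}\label{eq:shift}
V(j)\circ\tau^i=V(i+j)-V(i),\qquad \dist(u_j,u_\ell)\circ\tau^i=\dist(u_{i+j},u_{i+\ell}).
\end{equation}
In particular $\xi_i=\xi_0\circ\tau^i$, and $\xi_i$ is $\F_i$-measurable.

For $i\ge0$, the vertex $u_i$ lies in $\T^+_{A_i}$, where $A_i:=-\min_{[0,i]}C$. Its distance to the spine is $H_i:=\dist(u_i,\varnothing_{A_i})$. Doob's $L^2$ inequality gives
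\begin{equation}\label{eq:A}
\e[A_n]\le2\sqrt n.
\end{equation}

\subsection{A first moment estimate on \texorpdfstring{$\T^\infty$}{the Kesten tree}}
For $k\ge1$ and $i\in\z$, set
\begin{equation}\label{eq:truncation}
\xi_i^k:=\1_{\{V(i)\ne V(j)\text{ for all }j<i\text{ with }\dist(u_i,u_j)\le k\}}.
\end{equation}
These indicators decrease to $\xi_i$ as $k\to\infty$. The next lemma is known (see \cite{BH} for the bound and \cite{BC,LL} for the positivity), and has a brief proof.

\begin{lemma}\label{lem:first}
If $d\ge5$, then $\e[\xi_i^k-\xi_i]\lesssim k^{2-d/2}$ for all $k\ge1$ and $i\in\z$, and $c_d>0$.
\end{lemma}

\begin{proof}
The vertices of $\T^-$ at distance $m\ge1$ from $\varnothing$ are those in generation $m-j$ of $\T_j^-$, for $0\le j\le m$. Their expected number is $m+1$. Given the tree, the position of each is that of a simple random walk after $m$ steps, so it is $0$ with probability $\lesssim m^{-d/2}$. Thus
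\[
\e\big[\#\{v\in\T^-:\ \dist(v,\varnothing)>k,\ v\text{ has position }0\}\big]\lesssim\sum_{m>k}m^{1-d/2}\lesssim k^{2-d/2}.
\]
This count dominates $\xi_0^k-\xi_0$, and the first claim follows by \eqref{eq:shift}.

The same bound shows that almost surely only finitely many $j\le0$ satisfy $V(j)=0$, since each vertex is visited finitely often. The smallest of them has $\xi_j=1$. As every $\xi_j$ has mean $c_d$, we cannot have $c_d=0$.
\end{proof}

\section{Influence of the past: proof of \texorpdfstring{\eqref{eq:key}}{the main estimate}}\label{s:key}

In this section $k$ runs over the powers of two $1,2,4,\dots$. Put $\eta_i^1:=\xi_i^1$, and $\eta_i^k:=\xi_i^{k/2}-\xi_i^k$ for $k\ge2$. By telescoping and Lemma~\ref{lem:first},
\begin{equation}\label{eq:eta}
\xi_i=\eta_i^1-\sum_{k\ge2}\eta_i^k,\qquad \eta_i^k\in\{0,1\},\qquad \e[\eta_i^k]\lesssim k^{2-d/2},
\end{equation}
and the series converges in $L^2$.

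\begin{lemma}\label{lem:scale}
Let $d\ge5$. For all $n\ge1$ and all powers of two $k$,
\[
\Var\Big(\e\Big[\sum_{i=1}^n\eta_i^k\,\Big|\,\F_0\Big]\Big)\lesssim k^2\min\big(k\sqrt n,\ nk^{2-d/2}\big).
\]
\end{lemma}

\begin{proof}
Let the block $B_j$ consist of the tree $\T_j^-$, the displacements of its edges, and the displacement of the spine edge $\{\varnothing_j,\varnothing_{j+1}\}$. Let $\G$ be generated by the trees $\T_j^+$, $j\ge0$, and the displacements of their edges (no spine edge is among these). Then $\G,B_0,B_1,\dots$ are independent, $\F_0=\sigma(B_j,\,j\ge0)$, and all the $A_i$ and $H_i$ are $\G$-measurable. Write
\[
\sum_{i=1}^n\eta_i^k=W+\sum_{a=0}^nU_a,\qquad
W:=\sum_{i=1}^n\eta_i^k\1_{\{H_i>k\}},\qquad
U_a:=\sum_{i=1}^n\eta_i^k\1_{\{A_i=a,\,H_i\le k\}},
\]
and let $G_a:=\e[U_a\mid\F_0]\ge0$.

\emph{Dependence.} For $i\ge1$, the value of $\eta_i^k$ is read off from the ball of radius $k$ around $u_i$ in $\T^\infty$, the displacements of its edges, and the list of its vertices visited before time $i$. Every vertex of $\T^-$ has been visited by then, and $\G$ tells which other vertices have. If $H_i>k$, the ball misses the spine. So $W$ is $\G$-measurable, and $\e[W\mid\F_0]$ is a constant. If $A_i=a$, the ball contains $\varnothing_j$ only for $|j-a|\le k$. So $U_a$ is measurable with respect to $\G$ and $(B_j)_{|j-a|\le k}$, and $G_a$ is a function of these blocks alone. Consequently $G_a$ and $G_b$ are independent when $|a-b|>2k$.

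\emph{Size.} If the vertex $u_i$ has been visited before time $i$, then $\eta_i^k=0$. Each vertex thus contributes at most once to $U_a$, and $\varnothing_a$ does not contribute. Hence
\[
U_a\le N_a\1_{\{A_n\ge a\}},
\]
where $N_a$ is the number of vertices in generations $1,\dots,k$ of $\T_a^+$. The variable $N_a$ has mean $k$. It is independent of the event $\{A_n\ge a\}$, which depends only on $\T_0^+,\dots,\T_{a-1}^+$, and both are $\G$-measurable. It follows that
\begin{equation}\label{eq:G}
G_a\le k\,\p(A_n\ge a)\le k.
\end{equation}

Putting the two observations together,
\begin{equation}\label{eq:main-step}
\Var\Big(\e\Big[\sum_{i=1}^n\eta_i^k\,\Big|\,\F_0\Big]\Big)
\le\sum_{|a-b|\le2k}\e[G_aG_b]\le(4k+1)\,k\sum_{a=0}^n\e[G_a].
\end{equation}
The last sum is at most $k(1+\e[A_n])\le3k\sqrt n$, by \eqref{eq:G} and \eqref{eq:A}. It is also at most $\sum_{i=1}^n\e[\eta_i^k]\lesssim nk^{2-d/2}$, by \eqref{eq:eta}.
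\end{proof}

\begin{proof}[Proof of \eqref{eq:key}]
For $d\ge9$ we have $k^{2-d/4}\le k^{-1/4}$. By \eqref{eq:eta}, the triangle inequality and Lemma~\ref{lem:scale},
\begin{equation}\label{eq:series}
\big\|\e[\cen{Y_n}\mid\F_0]\big\|_2\lesssim\sum_{k\le n^{1/7}}k^{3/2}n^{1/4}+\sum_{k>n^{1/7}}k^{-1/4}n^{1/2}\lesssim n^{13/28},
\end{equation}
because both sums, taken over powers of two, are geometric.
\end{proof}

\section{Linear variance: proof of \texorpdfstring{\eqref{eq:variance}}{the first assertion}}\label{s:var}

\subsection{Existence of \texorpdfstring{$\kappa$}{kappa}}\label{s:exists}

\begin{lemma}\label{lem:martingale}
Let $d>8$. There is $D_1\in L^2(\F_1)$ with $\e[D_1\mid\F_0]=0$ such that, with $D_i:=D_1\circ\tau^{i-1}$, the martingale $M_n:=D_1+\dots+D_n$ satisfies
\[
\|\cen{Y_n}-M_n\|_2\lesssim n^\alpha.
\]
\end{lemma}

\begin{proof}
Let $Qf:=\e[f\circ\tau\mid\F_0]$, a contraction of $L^2(\F_0)$. Put $h_0:=0$ and $h_j:=\e[\cen{Y_j}\mid\F_0]$, so that $Q(\cen{\xi_0}+h_j)=h_{j+1}$. By this identity and \eqref{eq:key}, the averages $f_m:=\cen{\xi_0}+\frac1m\sum_{j=0}^{m-1}h_j$ satisfy
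\begin{equation}\label{eq:poisson}
\cen{\xi_0}=f_m-Qf_m+\frac{h_m}m,\qquad \|f_m\|_2+\|h_m\|_2\lesssim m^\alpha.
\end{equation}
The variable $D^{(m)}:=f_m\circ\tau-Qf_m$ is $\F_1$-measurable and has mean zero given $\F_0$. With $f:=f_{2m}-f_m$, Pythagoras' theorem and \eqref{eq:poisson} give
\[
\|D^{(2m)}-D^{(m)}\|_2^2=\|f\|_2^2-\|Qf\|_2^2\le2\|f\|_2\,\|f-Qf\|_2\lesssim m^{2\alpha-1}.
\]
As $\alpha<\frac12$, the sequence $D^{(m)}$ has an $L^2$ limit $D_1$ along the powers of two, and $\|D_1-D^{(m)}\|_2\lesssim m^{\alpha-1/2}$ for such $m$.

Given $n$, take the power of two $m\in[n,2n)$. Summing the shifts of \eqref{eq:poisson}, we get
\[
\cen{Y_n}-M_n=\sum_{i=0}^{n-1}(D^{(m)}-D_1)\circ\tau^i+Qf_m-(Qf_m)\circ\tau^n+\frac1m\sum_{i=1}^nh_m\circ\tau^i.
\]
The first sum has orthogonal terms, so its norm is $\lesssim\sqrt n\,m^{\alpha-1/2}\lesssim n^\alpha$. The three remaining terms have norm $\lesssim n^\alpha$ by \eqref{eq:poisson}.
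\end{proof}

Since $\e[M_n^2]=n\,\e[D_1^2]$, the lemma shows that $\Var(Y_n)/n$ tends to $\kappa=\e[D_1^2]<\infty$.

\subsection{Positivity of \texorpdfstring{$\kappa$}{kappa}}
We know from Lemma~\ref{lem:first} that $c_d>0$, so the next bound completes the proof of \eqref{eq:variance}.

\begin{lemma}\label{lem:lower}
For all $n\ge2$, we have $\Var(Y_n)\ge\lfloor n/2\rfloor\,c_d^2/(2d)$.
\end{lemma}

\begin{proof}
Fix $0\le i\le n-2$. The parent of $u_i$ was visited before time $i$, and its position is $V(i)+w_i$ for some $\F_i$-measurable unit vector $w_i$. Consider the event
\[
\Lambda_i:=\{\omega_{i+1}=w_i,\ \omega_{i+2}=0\}\in\F_{i+2},\qquad \p(\Lambda_i\mid\F_i)=\frac1{8d}.
\]
On $\Lambda_i$, the vertex $u_{i+1}$ is a leaf with the same position as the parent of $u_i$, and $u_{i+2}=u_i$. Neither step finds a new site.

Let $\omega'$ be the sequence with these two letters erased: $\omega'_j:=\omega_j$ for $j\le i$, and $\omega'_j:=\omega_{j+2}$ for $j>i$. On $\Lambda_i$, it codes the same BRW without that leaf, so $Y_n(\omega)=Y_{n-2}(\omega')$. Since the letters are i.i.d., the law of $\omega'$ given $\F_{i+2}$ is the law of $\omega$ given $\F_i$. Thus $\e[Y_n\mid\F_{i+2}]=\e[Y_{n-2}\mid\F_i]$ on $\Lambda_i$, which means that
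\[
\Delta_i:=\e[Y_n\mid\F_{i+2}]-\e[Y_n\mid\F_i]=-\e[\xi_{n-1}+\xi_n\mid\F_i]\qquad\text{on }\Lambda_i.
\]
By conditioning on $\F_i$ and Jensen's inequality,
\[
\e[\Delta_i^2]\ge\e[\Delta_i^2\1_{\Lambda_i}]=\frac1{8d}\,\e\Big[\e[\xi_{n-1}+\xi_n\mid\F_i]^2\Big]\ge\frac{(2c_d)^2}{8d}.
\]
The $\Delta_i$ with even $i\in[0,n-2]$ are the projections of $\cen{Y_n}$ on $\lfloor n/2\rfloor$ mutually orthogonal subspaces of $L^2$. Their second moments therefore add up to at most $\Var(Y_n)$.
\end{proof}

\section{Proof of \texorpdfstring{\eqref{eq:clt}}{the second assertion}: the conditional CLT}\label{s:clt}

We use the martingale CLT in the following form \cite[Corollary~3.1]{HH}. Let $(D_i)_{i\ge1}$ be square integrable martingale differences for a filtration $(\F_i)$, and let $\kappa>0$ be a constant. Suppose that, in probability and for every $\varepsilon>0$,
\begin{equation}\label{eq:lindeberg}
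\frac1n\sum_{i=1}^n\e[D_i^2\mid\F_{i-1}]\to\kappa,\qquad
\frac1n\sum_{i=1}^n\e\big[D_i^2\1_{\{|D_i|>\varepsilon\sqrt n\}}\mid\F_{i-1}\big]\to0.
\end{equation}
Then $(D_1+\dots+D_n)/\sqrt n$ converges in law to $\mathcal N(0,\kappa)$.

Take the $D_i$ of Lemma~\ref{lem:martingale}. By Birkhoff's theorem, almost surely, for every integer $K\ge0$,
\[
\frac1n\sum_{i=1}^n\e\big[D_i^2\1_{\{|D_i|\ge K\}}\mid\F_{i-1}\big]\to\e\big[D_1^2\1_{\{|D_1|\ge K\}}\big].
\]
Taking $K=0$, and then $K$ large, we see that \eqref{eq:lindeberg} holds almost surely. On our product space, conditioning on $\F_0$ amounts to freezing $(\omega_j)_{j\le0}$. This does not alter conditional expectations given $\F_{i-1}$ for $i\ge1$, which are integrals over the later letters. By Fubini's theorem, the martingale CLT applies for almost every frozen past. So for bounded continuous $\varphi$,
\[
\e\big[\varphi(M_n/\sqrt n)\mid\F_0\big]\to\e[\varphi(\gk)]\qquad\text{almost surely and in }L^1.
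\]
Put $Z_n:=\cen{Y_n}/\sqrt n$. By Lemma~\ref{lem:martingale}, $Z_n-M_n/\sqrt n\to0$ in $L^2$. This proves \eqref{eq:clt} when $\varphi$ has compact support, as $\varphi$ is then bounded and uniformly continuous.

Finally, let $\varphi$ be continuous with $|\varphi(x)|\le c(1+x^2)$. Choose a continuous $\chi:\R\to[0,1]$ with compact support, equal to $1$ on $[-L,L]$, and set $\psi(x):=(1+x^2)(1-\chi(x))$. By \eqref{eq:variance} and the case of compact support,
\[
\e[\psi(Z_n)]=1+\e[Z_n^2]-\e\big[(1+Z_n^2)\chi(Z_n)\big]\to\e[\psi(\gk)].
\]
Now \eqref{eq:clt} holds for $\varphi\chi$, and $|\varphi-\varphi\chi|\le c\psi$. Therefore
\[
\limsup_{n\to\infty}\e\big|\e[\varphi(Z_n)\mid\F_0]-\e[\varphi(\gk)]\big|\le2c\,\e[\psi(\gk)].
\]
The right-hand side tends to $0$ as $L\to\infty$. This gives \eqref{eq:clt}, and Theorem~\ref{T:main} is proved.\qed

\end{document}
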